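\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Finite trees in the internal DLA forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the forest formed by the last steps of the particles in internal diffusion limited aggregation on $\Z^d$, with a source at every site of a hyperplane. We prove that for every $d\ge2$ all of its trees are almost surely finite. For the classical model with one source, we prove that the sites with infinitely many descendants have density zero. The proofs combine the mass transport and killing argument of Antunovi\'c and Procaccia with an energy estimate for the boundary of the aggregate.
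\end{abstract}

\section{Introduction}

When a cluster grows by aggregation, each new site attaches to an older one, and these attachments form a genealogy. Benjamini proposed to study such processes by starting the growth from an entire hyperplane. This gives a translation invariant forest whose trees compete for space, and the first question is whether any tree survives. Berger, Kagan and Procaccia \cite{BKP} showed that none does in stretched IDLA, a planar model driven by directed walks. Antunovi\'c and Procaccia \cite{AP} proved the same for the Eden model over Cayley graphs, extending a theorem of Deijfen and H\"aggstr\"om \cite{DH}. The analogous statement holds for the stationary Hastings--Levitov process \cite{BPT}, and was conjectured for stationary external DLA in \cite{PYZ}.

Internal diffusion limited aggregation (IDLA) goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that the cluster is asymptotically a Euclidean ball. Its deviations from the ball are at most logarithmic, by work of Asselah and Gaudilli\`ere \cite{AG} and of Jerison, Levine and Sheffield \cite{JLS2,JLS3}. Much less is known about the genealogy, which does not share the abelian property of the cluster. In order to study it, Chenavier, Coupier and Rousselle \cite{CCR} constructed the stationary IDLA forest in $\Z^2$, and with Penner \cite{CCPR} they extended the construction to all dimensions. These papers leave open whether the trees are finite. We answer this question here.

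Fix $d\ge2$ and let $H=\{0\}\times\Z^{d-1}$. Every site of $H$ emits particles at the times of a rate one Poisson process, and every particle carries a simple random walk started at that site. All clocks and walks are independent. For a finite set $\Lambda\subset H$ of \emph{sources}, we keep only the particles emitted from $\Lambda$ and define an aggregate $A_t^\Lambda$, starting from $A_0^\Lambda=\emptyset$. A particle emitted at time $t$ instantly follows its walk to the first site $y\notin A^\Lambda_{t-}$, and $y$ is added to the aggregate. The site visited just before $y$ is the \emph{parent} of $y$. If the particle settles without moving, then $y$ has no parent and is a \emph{root}. Joining each site to its parent, over all times, gives a spanning forest $\CF^\Lambda$ of $\Z^d$.

For $\Lambda=\{0\}$ this is classical IDLA, and $\CF^{\{0\}}$ is the \emph{IDLA tree}. As $\Lambda$ increases to $H$ along centered cubes, the parent of each site is eventually constant \cite{CCR,CCPR}. The limit $\CF$ is the \emph{IDLA forest}, and its law is invariant under translations along $H$. For $z\in H$ let $T(z)$ be the tree of $\CF$ with root $z$, with $T(z)=\emptyset$ if $z$ is not a root.

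Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\ge2$, almost surely every connected component of $\CF$ is finite. Moreover, there is a constant $C=C(d)$ such that
\[
\p[|T(0)|\ge n]\le \frac{C}{\sqrt{\log n}}\qquad\text{for all } n\ge2.
\]
\end{theorem}

As in the Eden model, the trees are finite but have heavy tails. The \emph{level} of a site $x$ is its first coordinate $x^{(1)}$. Let $w(T(z))$ be the largest number of sites that $T(z)$ has on one level. Let $\rad T(z)$ be the largest $\ell^\infty$ distance from $z$ to a site of $T(z)$, or zero if the tree is empty.

\begin{theorem}\label{thm:width}
For every $d\ge2$ we have $\e[w(T(0))]=\infty$ and $\e[(\rad T(0))^{d-1}]=\infty$.
\end{theorem}

The method also applies to the IDLA tree itself. A \emph{branch} is a sequence of sites, each of which is the parent of the next. Let $N_r$ be the maximal number of pairwise disjoint infinite branches of $\CF^{\{0\}}$ that start in the cube $Q_r=[-r,r]^d\cap\Z^d$. Let $\CI$ be the set of sites with infinitely many descendants in $\CF^{\{0\}}$. Trivially $N_r=O(r^{d-1})$ and $|\CI\cap Q_r|=O(r^d)$.

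\begin{theorem}\label{thm:radial}
For every $d\ge2$ there is a constant $C=C(d)$ such that for all integers $r\ge2$,
\begin{itemize}
\item[i)] $\e[N_r]\le Cr^{d-1}(\log r)^{-1/2}$;
\item[ii)] $\e|\CI\cap Q_r|\le Cr^{d}(\log r)^{-1/5}$.
\end{itemize}
\end{theorem}

This is the IDLA version of the highways and byways problem of Hammersley and Welsh \cite{HW}. Sublinear bounds of this kind were proved by Baccelli, Coupier and Tran \cite{BCT} for the radial spanning tree, and by Ahlberg, Hanson and Hoffman \cite{AHH} for planar first passage percolation. We know of no earlier improvement on the trivial bounds for IDLA, in any dimension.

The plan of the proof comes from \cite{AP}. Trees are disjoint, so by mass transport a typical tree is thin most of the time. Whenever it is thin, its neighbors close it off with probability bounded away from zero. Hence it cannot survive.

Both steps need a new argument for IDLA. In \cite{AP} the width is measured on a level of the graph, and the tree is closed off by prescribing independent edge weights. Here the relevant width is the number of edges through which the tree can still grow, and the growth rates depend on the whole aggregate. For the first step we need the boundary of the aggregate to have bounded size per unit area. The logarithmic fluctuation bounds are too weak for this, and we use an energy estimate instead (Lemma \ref{lem:energy}). For the second step we show that, however the rest of the aggregate evolves, some harmless edge next to the tree has a rate comparable to that of the tree (Lemma \ref{lem:compare}).

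Section \ref{sec:prelim} contains these two lemmas and the killing argument, for an arbitrary finite set of sources. Theorem \ref{thm:main} is proved in Section \ref{sec:plane}, Theorem \ref{thm:radial} in Section \ref{sec:single}, and Theorem \ref{thm:width} in Section \ref{sec:width}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
Positive constants $c,C$ depend only on $d$ and may change from line to line. We write $|x|$ and $\|x\|$ for the Euclidean and $\ell^\infty$ norms, $B_r=\{x\in\Z^d:|x|\le r\}$ and $Q_r(z)=z+Q_r$. Paths and connectivity refer to nearest neighbor edges. Set
\[
\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x)),\qquad
\CE(f,g)=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))(g(x)-g(y)).
\]
If $f$ has finite support, then $\CE(f,g)=-\sum f\Delta g=-\sum g\Delta f$.

Throughout this section $\Lambda$ is a fixed finite nonempty subset of $H$, and we drop it from the notation. Sites outside $A_t$ are \emph{vacant}, and $\tau(y)$ is the time at which $y$ is added. A \emph{boundary edge} at time $t$ is a pair $(x,y)$ of neighbors with $x\in A_t$ and $y\notin A_t$. It is \emph{used} when $y$ is added with parent $x$.

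Let $g_A(z,x)$ be the expected number of visits to $x$ by a walk from $z$ before it leaves $A$, and put
\[
u_t(x)=\sum_{z\in\Lambda}g_{A_t}(z,x).
\]
This function vanishes outside $A_t$ and is non-decreasing in $t$. The growing forest is a Markov chain with total jump rate $|\Lambda|$. A boundary edge $(x,y)$ is used at rate $u_t(x)/2d$, and a vacant source becomes a root at rate one. Let $\lambda_t(y)$ be the total rate at which $y$ is added, so that $\lambda_t=0$ on $A_t$. Conditioning on the last step of the walk gives
\begin{equation}\label{eq:poisson}
\Delta u_t+\one_\Lambda=\lambda_t\quad\text{on }\Z^d.
\end{equation}
In particular,
\begin{equation}\label{eq:harnack}
u_t(x')\ge u_t(x)/2d\qquad\text{for neighbors }x,x'\in A_t.
\end{equation}

\begin{lemma}\label{lem:fill}
For every $z\in\Lambda$ and every integer $K\ge1$ we have $\int_0^\infty\p[Q_K(z)\not\subset A_s]\,ds\le e^{CK}$.
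\end{lemma}

\begin{proof}
Join $z$ to $y\in Q_K(z)$ by a path of length $k\le dK$. Particles from $z$ whose walks begin with this path are emitted at rate $(2d)^{-k}$. Each of them adds a site of the path, unless the path is already full. Thus $\e[\tau(y)]\le(k+1)(2d)^k$, and we sum over $y$.
\end{proof}

\subsection{The boundary of the aggregate}
Given $\theta\ge0$, call the elements of
\[
L_t=\{x\in A_t:u_t(x)\le\theta\}
\]
\emph{low} sites. A boundary edge $(x,y)$ with $x\notin L_t$ is used at rate greater than $\theta/2d$. Since the total rate is $|\Lambda|$, for $\theta>0$ we get
\begin{equation}\label{eq:perimeter}
\#\{\text{boundary edges at time }t\}\le 2d\,|L_t|+2d\,|\Lambda|/\theta.
\end{equation}
The next lemma controls the low sites. The truncation in its proof is a standard device for the free boundary problem of Alt and Caffarelli \cite{AC}.

\begin{lemma}\label{lem:energy}
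Let $\varphi:\Z^d\to[0,\infty)$ grow at most linearly, vanish on $\Lambda$, and satisfy $\Delta\varphi\ge\one_\Lambda$. Put
\[
q(x)=\frac1{2d}\sum_{y\sim x}(\varphi(y)-\varphi(x))_+^2.
\]
Then for all $\theta,s,t\ge0$,
\begin{align}
\sum_{L_s}q&\le\sum_{A_s}(q+\theta\Delta\varphi)-\sum u_s\Delta\varphi,\label{eq:static}\\
\e\int_0^t\sum_{L_s}q\,ds&\le\e\int_0^t\sum_{A_s}(q+\theta\Delta\varphi)\,ds-\e\sum_{A_t}\varphi.\label{eq:dynamic}
\end{align}
\end{lemma}

\begin{proof}
Let $v=(u_s-\theta)_+$ and $m=\sum v\Delta\varphi\ge0$. Orienting the edges so that $\varphi$ increases,
\begin{equation}\label{eq:oriented}
\sum v\Delta\varphi=-\CE(v,\varphi)=\frac1{2d}\sum_{x\sim y:\ \varphi(y)>\varphi(x)}(v(x)-v(y))(\varphi(y)-\varphi(x)).
\end{equation}
The terms with $v(x)=0$ are non-positive. Dropping them and applying the Cauchy--Schwarz inequality gives
\[
m^2\le\CE(v,v)\sum_{A_s\setminus L_s}q.
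\]
Now $v$ is a non-decreasing $1$-Lipschitz function of $u_s$, and it is supported in $A_s$. By \eqref{eq:poisson},
\[
\CE(v,v)\le\CE(v,u_s)=\sum_\Lambda v\le m.
\]
Hence $m\le\sum_{A_s\setminus L_s}q$. On the other hand $m\ge\sum u_s\Delta\varphi-\theta\sum_{A_s}\Delta\varphi$, because $\Delta\varphi\ge0$. This proves \eqref{eq:static}.

Since $\varphi=0$ on $\Lambda$, equation \eqref{eq:poisson} also gives
\begin{equation}\label{eq:drift}
\sum\lambda_s\varphi=\sum u_s\Delta\varphi.
\end{equation}
The left side is the drift of $\sum_{A_s}\varphi$, so its expected integral over $[0,t]$ is $\e\sum_{A_t}\varphi$. This is finite because $|A_t|$ is a Poisson variable and $A_t$ lies within distance $|A_t|$ of $\Lambda$. Integrating \eqref{eq:static} now gives \eqref{eq:dynamic}.
\end{proof}

\subsection{The killing argument}
Let $T\subset\Z^d$ be finite and connected. Denote by $O(T)$ the unique infinite component of $\Z^d\setminus T$. The \emph{hull} $\overline T=\Z^d\setminus O(T)$ is connected, and lies in every cube that contains $T$. Let $\partial\overline T$ be the set of edges between $\overline T$ and $O(T)$. The inner endpoint of every such edge belongs to $T$. If $T\subset A_t$, we call a boundary edge $(x,y)$ an \emph{exposed edge} of $T$ when $x\in T$ and $y\in O(T)$.

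The parity argument in the following proof is the usual one for the connectivity of boundaries; see Tim\'ar \cite{Timar}.

\begin{lemma}\label{lem:compare}
Let $T\subset A_t$ be connected, and let $D$ be its set of exposed edges at time $t$. Suppose that $1\le|D|\le K<|\partial\overline T|$. Then there is a boundary edge $(x',y')\notin D$ which lies on a common unit square with an edge of $D$ and satisfies
\[
u_t(x')\ge(2d)^{-2K}\max_{(x,y)\in D}u_t(x).
\]
\end{lemma}

\begin{proof}
A unit square of $\Z^d$ contains zero, two or four boundary edges. If it contains two, we pair them. If it contains four, then its occupied corners are opposite, and we pair the two edges at each occupied corner. In both cases the occupied endpoints of paired edges are joined by a path in $A_t$ of length at most two. By \eqref{eq:harnack}, the values of $u_t$ at these endpoints differ by a factor of at most $(2d)^2$.

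Let $e\in D$ attain the maximum. Let $\Gamma$ be the set of edges that can be reached from $e$ by successive pairings without leaving $D$. If some edge of $\Gamma$ is paired with an edge outside $D$, then the latter is reached from $e$ in at most $K$ pairings, and we are done.

Otherwise every unit square contains an even number of edges of $\Gamma$. The unit squares generate the cycle space of $\Z^d$, so every closed path crosses $\Gamma$ an even number of times. But $\Gamma\subset\partial\overline T$, and since $|\Gamma|\le K$ there is an edge $e'\in\partial\overline T\setminus\Gamma$. Join the inner endpoints of $e$ and $e'$ inside $\overline T$, and their outer endpoints inside $O(T)$. The resulting closed path crosses $\Gamma$ exactly once, a contradiction.
\end{proof}

To treat both models at once, fix a deterministic set $S\subset\Z^d$, and delete from the forest the edge joining each site of $S$ to its parent. We will take $S=\emptyset$ in Section \ref{sec:plane} and $S=Q_r$ in Section \ref{sec:single}. Let $T_t(z)$ be the tree with root $z$ in what remains at time $t$, or the empty set if there is no such tree. These sets are connected, increasing in $t$, and disjoint for different $z$. Define the \emph{sealing time}
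\[
\sigma_z=\inf\{t: z\in A_t\text{ and }T_t(z)\text{ has no exposed edge}\}.
\]
The first site that a tree acquires outside its current hull must come through an exposed edge. Therefore
\begin{equation}\label{eq:sealed}
T_t(z)\subset\overline{T_{\sigma_z}(z)}\quad\text{for all }t,\qquad\text{on the event }\{\sigma_z<\infty\}.
\end{equation}

Fix $\theta>0$ and an integer $K\ge1$. The \emph{weight} $W_s(z)$ is the number of exposed edges of $T_s(z)$ plus the number of its low sites, both at time $s$. Consider the event
\[
G_s(z)=\{\sigma_z>s,\ \ Q_K(z)\subset A_s,\ \ W_s(z)\le K\}.
\]

\begin{lemma}\label{lem:kill}
There are $\delta\ge e^{-CK^2}$ and $h\le e^{CK^2}/\theta$ such that for all $z$ and $s$,
\[
\p[s<\sigma_z\le s+h]\ge\delta\,\p[G_s(z)].
\]
\end{lemma}

\begin{proof}
Condition on the history up to time $s$ and suppose that $G_s(z)$ holds. Put $T=T_s(z)$. This set stays fixed during the proof.

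The set $T$ has an exposed edge, whose vacant endpoint lies outside $Q_K(z)$. So $T$ meets at least $K+1$ parallel coordinate hyperplanes. Each of them contains an edge of $\partial\overline T$, and thus $|\partial\overline T|>K$. Also $|T|>K$, while $T$ has at most $K$ low sites. Every site of $T$ is therefore joined inside $T$ to a site that is not low by a path of length at most $K$. By \eqref{eq:harnack} and monotonicity,
\begin{equation}\label{eq:lower}
u_t\ge\eta:=\theta(2d)^{-K}\quad\text{on $T$, for all }t\ge s.
\end{equation}

For $t\ge s$ let $D_t$ be the set of exposed edges of $T$ at time $t$. These sets decrease. Let $\zeta$ be the first time at which $D_t$ is empty. By \eqref{eq:lower}, each edge of $D_s$ is used at rate at least $\eta/2d$ for as long as it is exposed. Hence
\begin{equation}\label{eq:zeta}
\p[\zeta>s+h]\le Ke^{-\eta h/2d}\qquad\text{for every }h>0.
\end{equation}

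Let $V$ be the set of sites that are vacant at time $s$ and lie on a unit square containing an edge of $D_s$. Then $|V|\le4dK$. Call a jump of the chain \emph{relevant} if it adds a site of $V$. A relevant jump is a \emph{failure} if it uses an exposed edge of $T$, and is \emph{safe} otherwise.

At any time $t\in[s,\zeta)$, failures occur at rate at most $(K/2d)\max_{(x,y)\in D_t}u_t(x)$. Lemma \ref{lem:compare} applies to $T$ and $A_t$, and the edge it provides has $y'\in V$. So the rate of safe jumps is at least $K^{-1}(2d)^{-2K}$ times the rate of failures. This holds whatever the other jumps have done. Consequently each relevant jump up to time $\zeta$ is safe with conditional probability at least
\[
p=\bigl(1+K(2d)^{2K}\bigr)^{-1},
\]
given the outcomes of the earlier ones. There are at most $4dK$ such jumps, so all of them are safe with probability at least $p^{4dK}$. Put $\delta=p^{4dK}/2$. Choose $h=CK^2/\eta$, with $C$ so large that the right side of \eqref{eq:zeta} is at most $\delta$. Then, with probability at least $\delta$, we have $\zeta\le s+h$ and no failure occurs.

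On this event $T\subset T_\zeta(z)\subset\overline T$. Thus $T_\zeta(z)$ has the same hull and the same exposed edges as $T$. Since $D_\zeta=\emptyset$, it follows that $\sigma_z\le\zeta\le s+h$.
\end{proof}

The following is our form of the killing argument of \cite{AP}. The summation over roots is the finite volume version of mass transport.

\begin{proposition}\label{prop:count}
For every finite $Z\subset\Z^d$, every $\theta>0$, every integer $K\ge1$ and all $0\le t_0<t$,
\begin{multline*}
(t-t_0)\sum_{z\in Z}\p[\sigma_z>t]\le\frac{|Z|\,e^{CK^2}}{\theta}+\sum_{z\in Z}\int_{t_0}^t\p[Q_K(z)\not\subset A_s]\,ds\\
+\frac CK\int_{t_0}^t\Bigl(\e|L_s|+\frac{|\Lambda|}\theta\Bigr)ds.
\end{multline*}
\end{proposition}

\begin{proof}
For $s\le t$ we have
\[
\p[\sigma_z>t]\le\p[G_s(z)]+\p[Q_K(z)\not\subset A_s]+\e[W_s(z)]/K.
\]
Integrate over $s\in[t_0,t]$ and sum over $z\in Z$. By Lemma \ref{lem:kill},
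\[
\int_0^\infty\p[G_s(z)]\,ds\le\frac1\delta\int_0^\infty\p[s<\sigma_z\le s+h]\,ds\le\frac h\delta\le\frac{e^{CK^2}}\theta.
\]
Since the trees are disjoint, \eqref{eq:perimeter} gives $\sum_zW_s(z)\le(2d+1)|L_s|+2d|\Lambda|/\theta$.
\end{proof}

\section{Sources on a hyperplane}\label{sec:plane}

Write $H_M=H\cap Q_M$. Let $\CC(z)$ be the line through $z\in H$ perpendicular to $H$, and let $\CC(\Lambda)=\bigcup_{z\in\Lambda}\CC(z)$. In this section we use Lemma \ref{lem:energy} with
\begin{equation}\label{eq:phiplane}
\varphi(x)=d\,|x^{(1)}|,\qquad\text{for which}\qquad\Delta\varphi=\one_H,\qquad q=\tfrac d2(1+\one_H).
\end{equation}
We will also use the mass transport principle on $H$. If $F(z,z')\ge0$ is a random function whose law is invariant under translating both arguments, then
\[
\sum_{z\in H}\e[F(0,z)]=\sum_{z\in H}\e[F(z,0)].
\]
Indeed, $\e[F(0,z)]=\e[F(-z,0)]$.

\subsection{The infinite forest}
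The existence of $\CF$ is the main theorem of \cite{CCPR}. We need a local version that allows boxes that are not centered, together with conservation of mass, so we give a direct proof.

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[i)] Almost surely, for every site $y$ there is an $m$ such that $\tau^\Lambda(y)$, and the parent of $y$ or its absence, are the same for all finite $\Lambda$ with $H_m\subset\Lambda\subset H$.
\item[ii)] For every $t>0$, the ratio $b_M(t)=\e|A_t^{H_M}\cap\CC(H_M)|/|H_M|$ converges to $t$ as $M\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Induction over the particles shows that $A_t^\Lambda$ is increasing in $\Lambda$. Let $A_t$ and $A_{t-}$ be the unions of $A_t^\Lambda$ and of $A_{t-}^\Lambda$ over all finite $\Lambda\subset H$. For $z\in H_{M-m}$ we have $z+H_m\subset H_M$. Hence
\begin{equation}\label{eq:average}
|H_{M-m}|\ \e|A_t^{H_m}\cap\CC(0)|\le\e|A_t^{H_M}\cap\CC(H_M)|\le t\,|H_M|.
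\end{equation}
Letting $M\to\infty$ and then $m\to\infty$ gives $\e|A_t\cap\CC(0)|\le t$.

Let $(X_k)$ be an independent simple random walk. By invariance along $H$,
\[
\p[X_k\in A_t]\le t\max_j\p[X_k^{(1)}=j]\longrightarrow0\qquad\text{as }k\to\infty.
\]
The set $A_{s-}$ depends only on particles emitted before time $s$. By the Mecke formula for Poisson processes, almost surely the walk of every particle therefore leaves $A_{s-}$, where $s$ is its emission time. We say that the particle \emph{claims} the first site $y$ of its walk outside $A_{s-}$. The finitely many earlier sites of the walk lie in $A^\Lambda_{s-}$ as soon as $\Lambda$ contains a sufficiently large $H_m$. In all these systems the particle settles at $y$, at time $s$ and through the same edge. Thus i) holds for claimed sites, and different particles claim different sites.

Send unit mass from $z$ to $z'$ for each particle that is emitted from $z$ by time $t$ and claims a site of $\CC(z')$. By mass transport, the expected number of sites of $\CC(0)$ claimed by time $t$ equals $t$. All of them belong to $A_t$. It follows that $\e|A_t\cap\CC(0)|=t$, and that almost surely every site of $A_t$ is claimed. By Lemma \ref{lem:fill} every site belongs to $A_t$ for some integer $t$, which proves i). Part ii) follows from \eqref{eq:average}, because $\e|A_t^{H_m}\cap\CC(0)|\to t$.
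\end{proof}

With infinitely many sources, a line of ancestors could in principle come in from infinity in finite time. We exclude this next.

\begin{lemma}\label{lem:roots}
Almost surely every component of $\CF$ contains a root.
\end{lemma}

\begin{proof}
Fix an integer $t\ge1$, and let $u$ be the increasing limit of $u_t^\Lambda$ as $\Lambda$ increases to $H$. We first show that $u$ grows at most linearly.

By \eqref{eq:static} with $\theta=0$ and \eqref{eq:phiplane}, we have $\sum_Hu_t^\Lambda\le d|A_t^\Lambda|$. Off $H$ the function $u_t^\Lambda$ is subharmonic. Its sum over level $j$ is thus a convex function of $j$ on $j\ge0$ and on $j\le0$. This sum vanishes for large $|j|$, so it is largest at $j=0$. Averaging over translates as in \eqref{eq:average} gives $\e[u(x)]\le dt$ for every $x$.

By \eqref{eq:poisson} the non-negative function $u_t^\Lambda+\varphi$ is subharmonic on all of $\Z^d$, and hence so is $u+\varphi$. The exit distribution from the center of a ball of radius $\rho$ is at most $C\rho^{1-d}$ at each site \cite[Lemma 6.3.7]{LL}. Averaging over the radius gives, for large $R$,
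\[
\max_{Q_R}u\le CR+CR^{-d}\sum_{Q_{2R}}u.
\]
The last term has expectation at most $Ct$. By Markov's inequality and the Borel--Cantelli lemma, it is eventually smaller than $R$ along powers of two. So almost surely the event
\[
U_J=\{u(x)\le J(1+\|x\|)\text{ for all }x\}
\]
holds for some integer $J\ge1$.

Fix $J$, a site $y_0$, and an interval $I\subset[0,t]$ of length $\varepsilon=1/(3J)$. Let $y_0,\dots,y_k$ be a path, and put $J_k=J(1+\|y_0\|+k)$. In a finite system, consider the event that $u_t^\Lambda\le J_k$ on this path and that the edges $(y_k,y_{k-1}),\dots,(y_1,y_0)$ are all used during $I$. They must be used in this order. As long as $u_s^\Lambda\le J_k$ on the path, the next one is used at rate at most $J_k/2d$. Comparison with a Poisson process bounds the probability of the event by $(\varepsilon J_k/2d)^k/k!$. By Lemma \ref{lem:limit} and Fatou's lemma, the same bound holds for the probability that $U_J$ occurs and these edges are used during $I$ in $\CF$. The sum over all paths from $y_0$ is at most
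\[
\frac{(\varepsilon J_k)^k}{k!}\le e^{1+\|y_0\|}(e/3)^k\longrightarrow0.
\]
Thus, almost surely on $U_J$, the site $y_0$ does not start an infinite line of ancestors that are all added during $I$.

The times $\tau$ decrease along a line of ancestors. If the line is infinite, a tail of it is therefore added during an interval of length $\varepsilon$ with rational endpoints. A union over the countably many choices of $t,J,I$ and $y_0$ finishes the proof.
\end{proof}

\subsection{Finiteness of the trees}
We now take $\Lambda=H_M$, $S=\emptyset$ and $\theta=1$.

\begin{lemma}\label{lem:lowplane}
For every $t\ge1$ and all sufficiently large $M$, we have $\int_0^t\e|L_s|\,ds\le3t\,|H_M|$.
\end{lemma}

\begin{proof}
Write $b=b_M(t)$. We have $\e|A_s|=s|\Lambda|$. For $s\le t$ the set $A_s\cap H$ is contained in $\Lambda\cup(A_t\setminus\CC(\Lambda))$, so
\[
\e|A_s\cap H|\le(1+t-b)|\Lambda|.
\]
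The absolute values of $k$ distinct integers add up to at least $(k^2-1)/4$. Applying this on each line $\CC(z)$ with $z\in\Lambda$, and using Jensen's inequality, gives
\[
\e\sum_{A_t}\varphi\ge\frac d4(b^2-1)|\Lambda|.
\]
Insert these bounds and \eqref{eq:phiplane} into \eqref{eq:dynamic}, and divide by $d|\Lambda|/2$. We obtain
\[
\frac1{|\Lambda|}\int_0^t\e|L_s|\,ds\le\frac{t^2}2+\Bigl(1+\frac2d\Bigr)(1+t-b)\,t-\frac{b^2-1}2.
\]
By Lemma \ref{lem:limit} ii), the right side converges to $(1+2/d)t+1/2<3t$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be a large integer and put $t=\sqrt n$. Apply Proposition \ref{prop:count} with $Z=H_M$ and $t_0=0$. By Lemmas \ref{lem:fill} and \ref{lem:lowplane}, for all sufficiently large $M$,
\[
\frac1{|H_M|}\sum_{z\in H_M}\p[\sigma_z>t]\le\frac{e^{CK^2}}t+\frac CK.
\]
Take $K=\lfloor c\sqrt{\log t}\rfloor$, with $c$ so small that $e^{CK^2}\le\sqrt t$. The right side is then at most $C/\sqrt{\log n}$.

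Let $R^M(z)$ be the event that $z$ is a root of $\CF^{H_M}$ whose tree contains a site at $\ell^\infty$ distance $n$ from $z$. If $R^M(z)$ holds and $\sigma_z\le t$, then $T_t(z)$ already contains such a site, by \eqref{eq:sealed}. In that case $|T_t(z)|\ge n$. Since $\sum_z\e|T_t(z)|=t|H_M|$, we get
\begin{equation}\label{eq:finitebound}
\frac1{|H_M|}\sum_{z\in H_M}\p[R^M(z)]\le\frac C{\sqrt{\log n}}+\frac tn\le\frac C{\sqrt{\log n}}.
\end{equation}

The event $R^M(z)$ depends only on the parents of the sites in $Q_n(z)$. By Lemma \ref{lem:limit} i) and translation invariance, there are numbers $\varepsilon_m\to0$, independent of $M$, such that
\[
\p[R^M(z)]\ge\p[\rad T(0)\ge n]-\varepsilon_m\qquad\text{for all }z\in H_{M-m}.
\]
Letting $M\to\infty$ and then $m\to\infty$ in \eqref{eq:finitebound} yields
\[
\p[\rad T(0)\ge n]\le C/\sqrt{\log n}.
\]
As $|T(0)|\le(2\rad T(0)+1)^d$, the tail bound in the theorem follows. In particular, almost surely all the trees $T(z)$ are finite. By Lemma \ref{lem:roots} there are no other components.
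\end{proof}

\section{Single source}\label{sec:single}

In this section $\Lambda=\{0\}$, and $\omega_d$ is the volume of the unit ball. We use two known results.

The first is the fluctuation bound of \cite{JLS2} for $d=2$ and of \cite{JLS3} for $d\ge3$. For all large $\rho$, with probability at least $1-1/\rho$, the cluster of $\lfloor\omega_d\rho^d\rfloor$ particles contains $B_{\rho-C\log\rho}$ and is contained in $B_{\rho+C\log\rho}$. Since $|A_t|$ is Poisson with mean $t$, there are constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:shape}
\p\bigl[B_{c_0t^{1/d}}\subset A_t\subset B_{C_0t^{1/d}}\bigr]\ge1-Ct^{-1/d}\qquad\text{for }t\ge1.
\end{equation}

The second concerns the function $\varphi$, which is now the potential kernel of the walk for $d=2$, and $g_{\Z^d}(0,0)-g_{\Z^d}(0,\cdot)$ for $d\ge3$. It satisfies $\varphi\ge0$, $\varphi(0)=0$ and $\Delta\varphi=\one_{\{0\}}$. By \cite[Theorems 4.3.1 and 4.4.4]{LL},
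\begin{equation}\label{eq:green}
\varphi(x)=\Phi(|x|)+O(|x|^{-d}),\qquad\text{where }\Phi'(\rho)=c_d\,\rho^{1-d}\text{ and }c_d>0.
\end{equation}
For the unit vectors $e_i$ this gives $\varphi(x\pm e_i)-\varphi(x)=\pm c_dx^{(i)}|x|^{-d}+O(|x|^{-d})$. Hence
\begin{equation}\label{eq:q}
q(x)=\frac{c_d^2}{2d}\,|x|^{2-2d}\bigl(1+O(1/|x|)\bigr).
\end{equation}
Let $\varphi_1\le\varphi_2\le\cdots$ be the values of $\varphi$ on $\Z^d$, listed with multiplicity.

\begin{lemma}\label{lem:rearrange}
Every set $A\subset\Z^d$ with $n$ sites satisfies $\sum_Aq\le\varphi_{n+1}+C(n+1)^{-(d-1)/d}$.
\end{lemma}

\begin{proof}
Since $q$ is bounded, we may assume that $n$ is large. Define $\rho$ by $\omega_d\rho^d=n$, and put $\ell=\varphi_{n+1}$ and $\kappa=c_d^2\rho^{2-2d}/2d$. Recall that $|B_r|=\omega_dr^d+O(r^{d-1})$. In particular, one of the $n+1$ lowest values of $\varphi$ is taken outside $B_{\rho-C}$, so $\ell\ge\Phi(\rho-C')$ for some constant $C'$. By \eqref{eq:green} and \eqref{eq:q}, there is a constant $C_1$ such that the ball $B=B_{\rho-C_1}$ has the following properties:
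\begin{itemize}
\item $\varphi\le\ell$ on $B$ and on the neighbors of $B$;
\item $q\ge\kappa$ on $B$, apart from a bounded number of sites;
\item $q\le\kappa$ outside $B_{\rho+C_1}$.
\end{itemize}
Apply the identity \eqref{eq:oriented} to the finitely supported function $v=(\ell-\varphi)_+$. Its left side is $\ell$. All terms on the right are non-negative, and those with a given $x\in B$ add up to $q(x)$. Thus $\sum_Bq\le\ell$.

The shell $B_{\rho+C_1}\setminus B$ has $O(\rho^{d-1})$ sites, and $q=O(\rho^{2-2d})$ on it. Therefore
\[
\sum_Aq\le\kappa n+\sum_{\Z^d}(q-\kappa)_+\le\kappa n+\sum_B(q-\kappa)+C\rho^{1-d}\le\ell+\kappa(n-|B|)+C\rho^{1-d}.
\]
Since $n-|B|\le C\rho^{d-1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lowradial}
For $t\ge1$ and $\theta=t^{-(d-1)/d}$, we have $\int_0^t\e|L_s|\,ds\le Ct^{2-1/d}$.
\end{lemma}

\begin{proof}
The process $|A_s|$ is a rate one Poisson process. So for every sequence $a_j\ge0$,
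\[
\e\int_0^ta_{|A_s|+1}\,ds=\e\sum_{j\le|A_t|}a_j.
\]
We use this together with \eqref{eq:dynamic}, Lemma \ref{lem:rearrange} and the inequality $\sum_{A_t}\varphi\ge\sum_{j\le|A_t|}\varphi_j$. The terms $\varphi_j$ cancel, and we are left with
\[
\e\int_0^t\sum_{L_s}q\,ds\le\theta t+C\,\e\sum_{j\le|A_t|}j^{-(d-1)/d}\le Ct^{1/d}.
\]
Let $B=B_{C_0t^{1/d}}$. By \eqref{eq:q} we have $q\ge ct^{2/d-2}$ on $B$, apart from a bounded number of sites. Hence $\int_0^t\e|L_s\cap B|\,ds\le Ct^{2-1/d}$. Finally, for $s\le t$, the bound \eqref{eq:shape} gives
\[
\e|L_s\setminus B|\le2t\,\p[A_t\not\subset B]+\e\bigl[|A_t|\one_{\{|A_t|>2t\}}\bigr]\le Ct^{1-1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial} i)]
We may assume that $r$ is large. Take $S=Q_r$ and $Z=Q_r\setminus Q_{r-1}$. An infinite branch that starts in $Q_r$ has a last site $z$ in $Q_r$. This site lies in $Z$, and the rest of the branch belongs to $\bigcup_tT_t(z)$. By \eqref{eq:sealed} we then have $\sigma_z=\infty$. Disjoint branches give different sites $z$, so
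\[
\e[N_r]\le\sum_{z\in Z}\p[\sigma_z>t]\qquad\text{for every }t.
\]
By \eqref{eq:shape} we can choose $t_0=C_2r^d$, with a constant $C_2$, so that
\begin{equation}\label{eq:cube}
\p[Q_{2r}\not\subset A_{t_0}]\le C/r.
\end{equation}
Apply Proposition \ref{prop:count} with $t=2t_0$, $\theta=t^{-(d-1)/d}$ and $K\le r$. Using $|Z|\le Cr^{d-1}$, \eqref{eq:cube} and Lemma \ref{lem:lowradial}, we get
\[
\e[N_r]\le Cr^{d-1}\Bigl(\frac{e^{CK^2}}r+\frac1r+\frac1K\Bigr).
\]
It remains to take $K=\lfloor c\sqrt{\log r}\rfloor$ with $c$ small.
\end{proof}

To pass from the number of branches to their total length, we show that few edges are used soon after they become boundary edges.

\begin{proof}[Proof of Theorem \ref{thm:radial} ii)]
Let $t$ be large, and let $Y(t)$ be the number of sites $x\in\CI$ with $t<\tau(x)\le2t$. Put
\[
\rho=t^{1/d},\qquad\theta=\rho^{1-d},\qquad\varepsilon=(\log t)^{-3/10},\qquad J=\varepsilon^{-1/3},\qquad h=\varepsilon/\theta\le t.
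\]
Let $E$ be the event that $B_{c_0\rho}\subset A_t$ and $A_{3t}\subset Q_R$, where $R=\lceil3C_0\rho\rceil$. By \eqref{eq:shape} and the Cauchy--Schwarz inequality, $\e[Y(t)\one_{E^c}]\le Ct\rho^{-1/2}$.

For every site $x$ counted by $Y(t)$, choose a child $y\in\CI$. Different sites $x$ have different children. There are three cases.

\emph{Case 1: $\tau(y)-\tau(x)>h$.} Fix $s\in(t,3t]$ and consider the sites $x$ with $\tau(x)\le s<\tau(y)$. Each of them starts an infinite branch whose only site in $A_s$ is $x$, and these branches are disjoint. On $E$ there are at most $N_R$ of them. Integrating over $s$ shows that, on $E$, the number of sites in this case is at most $2tN_R/h$. By part i), this bound has expectation at most $Ct\varepsilon^{-1}(\log t)^{-1/2}$.

\emph{Case 2: $\tau(y)-\tau(x)\le h$ and $\lambda_{\tau(y)-}(y)\le J\theta$.} Condition on the history up to the time at which a site is added. A given neighbor of it is added within time $h$, at a moment when its rate is at most $J\theta$, with probability at most $J\theta h=J\varepsilon$. The expected number of sites in this case is thus at most $2dtJ\varepsilon$.

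\emph{Case 3: $\tau(y)-\tau(x)\le h$ and $\lambda_{\tau(y)-}(y)>J\theta$.} Suppose that $y$ is added to an aggregate $A\ni0$, and let $\lambda$ be its rate just before. Then $\lambda$ is the probability that a walk from $0$ leaves $A$ at $y$. By the strong Markov property and the symmetry of the Green function,
\[
g_{A\cup\{y\}}(0,0)-g_A(0,0)=\lambda\,g_{A\cup\{y\}}(0,y)\ge\lambda^2.
\]
So each site in this case contributes at least $(J\theta)^2$ to $u_{3t}(0)-u_t(0)$. By \eqref{eq:drift}, $u_s(0)$ is an average of $\varphi$ over the vacant neighbors of $A_s$. Hence \eqref{eq:green} gives $u_{3t}(0)-u_t(0)\le C\rho^{2-d}$ on $E$. On $E$ there are therefore at most $Ct/J^2$ sites in this case.

Adding the bounds gives $\e[Y(t)]\le Ct(\log t)^{-1/5}$. Now take $t_0$ as in \eqref{eq:cube}, and sum over those $t=t_0/2,t_0/4,\dots$ that are at least $\sqrt{t_0}$. The remaining sites of $A_{t_0}$ are added by time $2\sqrt{t_0}$. Thus
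\[
\e|\CI\cap A_{t_0}|\le Cr^d(\log r)^{-1/5}.
\]
Since $\e|Q_r\setminus A_{t_0}|\le Cr^{d-1}$ by \eqref{eq:cube}, the proof is complete.
\end{proof}

\section{Tree width and radius}\label{sec:width}

Once the trees are known to be finite, Theorem \ref{thm:width} follows by the argument used for the Eden model in \cite{AP}.

\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $w_n$ be the number of sites of $T(0)$ on level $n$. Send unit mass from each $z\in H$ to the root of the tree containing the site of $\CC(z)$ on level $n$. This root exists by Lemma \ref{lem:roots}, so mass transport gives $\e[w_n]=1$. Theorem \ref{thm:main} gives $w_n\to0$ almost surely. By dominated convergence, $w(T(0))=\sup_nw_n$ cannot be integrable. The second claim follows from $w(T(0))\le(2\rad T(0)+1)^{d-1}$.
\end{proof}

\begin{remark}
There is a wide gap between Theorems \ref{thm:main} and \ref{thm:width}. We expect the tail of $\rad T(0)$ to decay polynomially. The logarithm in our bound comes from the cost $e^{-CK^2}$ of closing off a tree with $K$ exposed edges in a single attempt.
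\end{remark}

\begin{remark}
Lemma \ref{lem:lowradial} and \eqref{eq:perimeter} show that the expected perimeter of the classical IDLA cluster, averaged over $[0,t]$, is $O(t^{(d-1)/d})$. This is the order of the perimeter of a ball of the same volume, with no logarithmic correction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHH} D. Ahlberg, J. Hanson and C. Hoffman. The number of geodesics in first-passage percolation is sublinear. arXiv:2208.11576.

\bibitem{AC} H. W. Alt and L. A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.} 325, 1981.

\bibitem{AP} T. Antunovi\'c and E. B. Procaccia. Stationary Eden model on groups. arXiv:1410.4944.

\bibitem{AG} A. Asselah and A. Gaudilli\`ere. Sublogarithmic fluctuations for internal DLA. \emph{Ann. Probab.} 41, 2013.

\bibitem{BCT} F. Baccelli, D. Coupier and V. C. Tran. Semi-infinite paths of the two-dimensional radial spanning tree. \emph{Adv. in Appl. Probab.} 45, 2013.

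\bibitem{BKP} N. Berger, J. J. Kagan and E. B. Procaccia. Stretched IDLA. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11, 2014.

\bibitem{BPT} N. Berger, E. B. Procaccia and A. Turner. Growth of stationary Hastings--Levitov. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{CCPR} N. Chenavier, D. Coupier, K. Penner and A. Rousselle. Construction of ergodic IDLA forests in $\Z^d$. arXiv:2506.10476.

\bibitem{CCR} N. Chenavier, D. Coupier and A. Rousselle. The bi-dimensional directed IDLA forest. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:2009.12090.

\bibitem{DH} M. Deijfen and O. H\"aggstr\"om. The two-type Richardson model with unbounded initial configurations. \emph{Ann. Appl. Probab.} 17, 2007.

\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49, 1991.

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli 1713, Bayes 1763, Laplace 1813}. Springer, 1965.

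\bibitem{JLS2} D. Jerison, L. Levine and S. Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25, 2012.

\bibitem{JLS3} D. Jerison, L. Levine and S. Sheffield. Internal DLA in higher dimensions. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20, 1992.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{MD} P. Meakin and J. M. Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.} 85, 1986.

\bibitem{PYZ} E. B. Procaccia, J. Ye and Y. Zhang. Stationary DLA is well defined. \emph{J. Stat. Phys.} 181, 2020. arXiv:1907.00381.

\bibitem{Timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.

\end{thebibliography}

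\end{document}
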